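\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Pro}[Thm]{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}[claim]{Fact}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{On disjoint directed cycles of prescribed minimum lengths\\ in digraphs of large minimum out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_1,\dots,m_k\ge 3$ be integers whose sum $m$ is sufficiently large, and suppose that no $m_i$ exceeds $m^{1/100}$. We prove that every digraph of minimum out-degree at least $m-1$ contains disjoint directed cycles $C_1,\dots,C_k$ with $|C_i|\ge m_i$. The bound is sharp for every such sequence, and the order of the digraph is arbitrary. In particular, for each $q\ge3$ and all large $k$, the least minimum out-degree that forces $k$ disjoint directed cycles of length at least $q$ is $qk-1$. The corresponding statement for $q=2$ is the Bermond--Thomassen conjecture, which Ai and Yi recently proved for large $k$. We also prove a stability theorem, which has no analogue for $q=2$.
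\end{abstract}

\section{Introduction}\label{sec:intro}

Digraphs in this paper are finite and, unless we say otherwise, have no loops or parallel arcs. Two opposite arcs are allowed, and they form a cycle of length $2$. Paths and cycles in digraphs are directed, and ``disjoint'' means vertex-disjoint. For a digraph $D$, we write $|D|$ for its order and $\delta^+(D)$ for its minimum out-degree. The out-neighborhood of a vertex $v$ is $N^+_D(v)$, and $N^+_D(Y)=\bigcup_{v\in Y}N^+_D(v)$. Other terminology follows \cite{BG}.

The basic degree condition for disjoint cycles in undirected graphs is the following.

\begin{Thm}[Corr\'adi, Hajnal \cite{CH}]
Every graph with at least $3k$ vertices and minimum degree at least $2k$ contains $k$ disjoint cycles.
\end{Thm}

For digraphs, the central question was posed in 1981.

\begin{Con}[Bermond, Thomassen \cite{BT}]\label{Con:BT}
Every digraph $D$ with $\delta^+(D)\ge 2k-1$ contains $k$ disjoint cycles.
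\end{Con}

It holds for $k=2$ \cite{Th} and $k=3$ \cite{LPS}. Alon \cite{Alon} showed that out-degree $64k$ suffices, Buci\'c \cite{Bucic} lowered this to $18k$, and Bang-Jensen, G.~Wang and Y.~Wang \cite{BWW} obtained $(2+o(1))k$. The exact bound is now known for large $k$.

\begin{Thm}[Ai, Yi \cite{AY}]\label{Thm:AY}
Conjecture~\ref{Con:BT} is true for $k\ge 10^{9000}$.
\end{Thm}

These results count cycles of length $2$. When an undirected graph is viewed as a symmetric digraph, such cycles are merely its edges, so the results say nothing about its cycles. Chiba and Yamashita \cite{CY} worked instead with cycles of length at least $3$. They showed that Woodall's degree condition gives a directed $2$-factor consisting of $k$ such cycles when $|D|\ge 12k+3$. They then asked for a degree condition for $k$ disjoint such cycles that does not depend on $|D|$ (see Section~\ref{sec:related}).

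For each $q$, some bound on $\delta^+(D)$ in terms of $k$ and $q$ forces $k$ disjoint cycles of length at least $q$. This follows, for example, from the theorem of Albrechtsen and Steiner \cite{AS} on disjoint cycles of distinct lengths. We know of no sharp, or asymptotically sharp, published bound of this kind for $q\ge3$. Our main result gives the exact bound and allows a different requirement for each cycle.

\begin{thm}\label{thm:main}
There is a constant $m_0$ with the following property. Let $m_1,\dots,m_k$ be integers with sum $m\ge m_0$ such that $3\le m_i\le m^{1/100}$ for every $i$. If $D$ is a digraph with $\delta^+(D)\ge m-1$, then $D$ contains disjoint cycles $C_1,\dots,C_k$ with $|C_i|\ge m_i$ for every $i$.
\end{thm}

The complete digraph on $m-1$ vertices has minimum out-degree $m-2$ and too few vertices for these cycles. Hence the degree condition is sharp for every sequence $m_1,\dots,m_k$. Taking all $m_i$ equal, and using Theorem~\ref{Thm:AY} for $q=2$, we obtain the following.

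\begin{cor}\label{cor:q}
There is a constant $k_0$ such that, for all $q\ge2$ and $k\ge\max\{k_0,q^{99}\}$, every digraph $D$ with $\delta^+(D)\ge qk-1$ contains $k$ disjoint cycles of length at least $q$.
\end{cor}

We prove more than Theorem~\ref{thm:main}. Even well below the threshold, the only obstruction is an almost complete subdigraph that has too few out-neighbors.

\begin{thm}\label{thm:stab}
Let $m_1,\dots,m_k$ and $m$ be as in Theorem~\ref{thm:main}, and let $D$ be a digraph with $\delta^+(D)\ge m-m^{0.9}$. Then $D$ contains disjoint cycles $C_1,\dots,C_k$ with $|C_i|\ge m_i$ for every $i$, or there is a set $Y\subseteq V(D)$ with $|Y|\ge 0.9m$ and $|Y\cup N_D^+(Y)|\le m-1$.
\end{thm}

If $\delta^+(D)\ge m-1$, then $|Y\cup N_D^+(Y)|\ge m$ for every nonempty $Y$. Thus Theorem~\ref{thm:stab} implies Theorem~\ref{thm:main}.

\begin{rem}
Theorem~\ref{thm:stab} is false when all $m_i$ equal $2$. Take a set $Q$ of $2k-1$ vertices. Give each $p\in Q$ its own $2k-2$ new out-neighbors, and join each of these to all of $Q\setminus\{p\}$ (compare \cite{BM}). Every out-degree is $m-2$ and there is no set $Y$ as above. However, every cycle has two vertices in $Q$, so there are no $k$ disjoint cycles.
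\end{rem}

The restrictions $m\ge m_0$ and $m_i\le m^{1/100}$ are needed for our estimates, and we have not optimized the exponents. We do not settle Conjecture~\ref{Con:BT} for small $k$, nor the degree sum problem of \cite{CY}.

Section~\ref{sec:bip} translates Theorem~\ref{thm:main} to bipartite graphs. Theorem~\ref{thm:stab} is proved in Sections~\ref{sec:main}--\ref{sec:spread}. The proof does not use Theorem~\ref{Thm:AY}.

\section{Alternating cycles in bipartite graphs}\label{sec:bip}

We recall a standard correspondence, which is also used in \cite{CY}. Let $B$ be a bipartite graph with partite sets $U$ and $W$ and a perfect matching $M$. Direct the edges outside $M$ from $U$ to $W$, and contract $M$. The vertex arising from $u\in U$ has out-degree $d_B(u)-1$, and cycles of length $\ell$ in the digraph correspond to $M$-alternating cycles of length $2\ell$ in $B$. Every digraph arises in this way. Hence Theorem~\ref{thm:main} is equivalent to the following statement, in which only one partite set is subject to a degree condition.

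\begin{thm}
Let $m_1,\dots,m_k$ and $m$ be as in Theorem~\ref{thm:main}. Let $B$ be a bipartite graph in which every vertex of one partite set has degree at least $m$. Then, for every perfect matching $M$ of $B$, there are disjoint $M$-alternating cycles $C_1,\dots,C_k$ with $|C_i|\ge 2m_i$ for every $i$.
\end{thm}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:main}

From now on, $m_1,\dots,m_k$ are as in Theorem~\ref{thm:main}, and all estimates assume that $m$ is larger than a suitable absolute constant. Put
\[
q=\max_i m_i,\qquad \theta=m^{-1/100},\qquad \eps=\theta^2,\qquad \eta=\theta^9 .
\]
Then $q\le1/\theta$ and $\theta m\le k\le m$. A cycle is \emph{long} if its length is at least $q$, and \emph{short} otherwise.

One cannot simply delete one cycle at a time. For every $s\ge3$ there is a digraph of minimum out-degree $2s-2$ in which every cycle meets every subdigraph of minimum out-degree at least $s$ \cite{Split}. Our first step is therefore to replace $D$ by a digraph of bounded order.

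\begin{thm}\label{thm:reduce}
Let $D$ be a digraph whose out-degrees lie between $m-m^{0.9}$ and $m-1$, and suppose that $D$ has no $m$ disjoint long cycles. Then there are a digraph $G$ and a set $X$, with $X\subseteq V(G)\subseteq V(D)$, such that the following hold.
\begin{enumerate}[{\upshape(i)}]
\item $|G|\le m^6$, and all out-degrees of $G$ lie between $m-2m^{0.9}$ and $m-1$.
\item $N_G^+(x)=N_D^+(x)$ for every $x\in X$.
\item For any disjoint cycles $C_1,\dots,C_j$ of $G$, there are disjoint cycles $C'_1,\dots,C'_j$ of $D$ such that $|C'_i|\ge|C_i|$, and $C_i'$ is long whenever $C_i$ avoids $X$.
\end{enumerate}
\end{thm}

We call a digraph \emph{$\gamma$-spread} if every vertex $u$ has at least $\gamma$ out-neighbors $v$ with $|N^+(v)\setminus N^+(u)|\ge\gamma$. The second step handles such digraphs.

\begin{thm}\label{thm:spread}
Let $G$ be an $\eps m$-spread digraph satisfying Theorem~\ref{thm:reduce}(i). Then $G$ contains disjoint cycles $C_1,\dots,C_k$ with $|C_i|\ge m_i$ for every $i$.
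\end{thm}

These two theorems are proved in Sections~\ref{sec:reduce} and \ref{sec:spread}. We also need three standard tools. The first is Chernoff's bound: if $Z$ is binomial, $\mathbb EZ\le\mu$ and $0<\gamma\le1$, then $\Pr(|Z-\mathbb EZ|\ge\gamma\mu)\le2e^{-\gamma^2\mu/3}$. The second is a packing theorem.

\begin{Thm}[Sauer, Spencer \cite{SS}]\label{Thm:SS}
Let $G_1$ and $G_2$ be undirected graphs of order $n$ with $2\Delta(G_1)\Delta(G_2)<n$. Then the complement of $G_2$ contains a copy of $G_1$.
\end{Thm}

The third follows by considering the last vertex of a longest path.

\begin{fact}\label{fact:long}
For $\ell\ge2$, a digraph of minimum out-degree at least $\ell-1$ contains a cycle of length at least $\ell$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that $D$ does not contain the required cycles. At every vertex of out-degree greater than $m-1$, delete outgoing arcs until exactly $m-1$ remain. It suffices to find $Y$ in the new digraph. Indeed, every vertex of such a set has out-degree at most $m-2$, and so has lost no arc. We may thus assume that all out-degrees are at most $m-1$.

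Since $k\le m$, Theorem~\ref{thm:reduce} gives $G$ and $X$. Call a cycle of $G$ \emph{$i$-good} if it has length at least $m_i$ or avoids $X$. By (iii),
\begin{equation}\label{eq:nogood}
\text{$G$ has no disjoint cycles $C_1,\dots,C_k$ such that each $C_i$ is $i$-good.}
\end{equation}

By Theorem~\ref{thm:spread}, $G$ is not $\eps m$-spread. Let $u$ be a vertex at which the definition fails, and let
\[
K_0=\{v\in N_G^+(u): |N_G^+(v)\setminus N_G^+(u)|<\eps m\}.
\]
All out-degrees of $G$ lie between $(1-\eps)m$ and $m-1$. Hence $(1-2\eps)m\le|K_0|\le m-1$, and each vertex of $K_0$ sends arcs to all but at most $2\eps m$ vertices of $K_0$. So at most $200\eps m$ vertices of $K_0$ have more than $m/100$ non-in-neighbors in $K_0$. Delete them and call the remaining set $K$.

Put $t=m-|K|$. Then
\[
1\le t\le202\eps m,\qquad t\le k,\qquad tq\le m/100 .
\]
Let $\Gamma$ be the undirected graph on $K$ whose edges are the cycles of length $2$ in $G[K]$. Each vertex of $\Gamma$ has at most $m/50$ non-neighbors, counting itself.

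\begin{claim}\label{cl:save}
$G$ has no disjoint cycles $C_1,\dots,C_t$ such that each $C_i$ is $i$-good and has at most $m_i-1$ vertices in $K$.
\end{claim}
\begin{proof}
Suppose that such cycles exist. The set $K'$ of vertices of $K$ not on them satisfies
\[
|K'|\ge m-t-\sum_{i\le t}(m_i-1)=\sum_{i>t}m_i\ge0.99m .
\]
The complement of $\Gamma[K']$ has maximum degree at most $m/50$. By Theorem~\ref{Thm:SS}, $\Gamma[K']$ contains disjoint cycles of lengths $m_{t+1},\dots,m_k$. They give cycles of $G$ of the same lengths, contrary to (\ref{eq:nogood}).
\end{proof}

\begin{claim}\label{cl:X}
$|K\setminus X|<m/20$.
\end{claim}
\begin{proof}
Otherwise $\Gamma[K\setminus X]$ has minimum degree at least $m/20-m/50\ge2t$, so it has a matching with $t$ edges. These edges are cycles of length $2$ in $G-X$. Since $m_i\ge3$, this contradicts Claim~\ref{cl:save}.
\end{proof}

\begin{claim}\label{cl:ears}
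$G$ has no $t$ disjoint arcs from $K\cap X$ to $V(G)\setminus K$.
\end{claim}
\begin{proof}
Suppose that $a_1y_1,\dots,a_ty_t$ are such arcs. Color all other vertices independently and uniformly with colors $1,\dots,t$. Put $\mu=m/t$, so that $\mu\ge m^{0.02}/202$. Every vertex has at least $0.95m$ colored out-neighbors, and each $a_i$ has at most $m/50$ non-in-neighbors in $K$. As $|G|\le m^6$, Chernoff's bound gives a coloring with two properties. Every vertex has at least $0.9\mu$ out-neighbors of each color, and for each $i$ at most $0.1\mu$ vertices of color $i$ in $K$ send no arc to $a_i$.

Let $Y_i$ consist of $y_i$ and the vertices reachable from it by a path whose other vertices have color $i$ and lie outside $K$. Suppose that no vertex of $Y_i$ has an out-neighbor $b\in K$ of color $i$ with $ba_i\in A(G)$. Then $\delta^+(G[Y_i])\ge0.8\mu\ge q$, and we let $C_i$ be a long cycle in $G[Y_i]$. It avoids $K$.

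For every other $i$, there is a path $P_i=a_iy_i\dots b_i$ whose internal vertices lie in $Y_i$, where $b_i\in K$ has color $i$ and $b_ia_i\in A(G)$. The cycles and paths chosen so far are disjoint. If $m_i=3$, close $P_i$ with the arc $b_ia_i$. If $m_i\ge4$, close it with a path of $\Gamma$ from $b_i$ to $a_i$ that has exactly $m_i-3$ internal vertices. These internal vertices can be chosen greedily and without repetition, since we use at most $tq$ vertices of $K$ altogether and any two vertices of $\Gamma$ have more than $m/2$ common neighbors. The resulting cycle $C_i$ contains $y_i$ and exactly $m_i-1$ vertices of $K$, so it is $i$-good. This contradicts Claim~\ref{cl:save}.
\end{proof}

By Claim~\ref{cl:ears} and K\"onig's theorem, some set $Z$ of at most $t-1$ vertices meets every arc from $K\cap X$ to $V(G)\setminus K$. Put $Y=(K\cap X)\setminus Z$. Claim~\ref{cl:X} gives $|Y|\ge m-2t-m/20\ge0.9m$. By Theorem~\ref{thm:reduce}(ii), the set $Y\cup N_D^+(Y)$ is contained in $K\cup Z$, which has at most $m-1$ vertices.
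\end{proof}

\section{Proof of Theorem~\ref{thm:reduce}}\label{sec:reduce}

The contraction argument of Thomassen \cite{Th} and Alon \cite{Alon} reduces a digraph to bounded order unless it has many disjoint cycles. For our purpose those cycles must be long. We therefore first destroy all short cycles outside a bounded set, at a small cost to each out-degree. This is done in Lemma~\ref{lem:clean}, whose proof uses region growing (see \cite{GVY}) and the following observation.

\begin{lem}\label{lem:diam}
Let $H$ be a digraph in which every vertex reaches every other by a path of length at most $d$. Then a shortest long cycle of $H$, if there is one, has length at most $2qd+1$.
\end{lem}
\begin{proof}
Let $C$ be a shortest long cycle. Take two vertices at distance $\lfloor|C|/2\rfloor$ in the underlying undirected cycle of $C$, and a path of length at most $d$ from one to the other. Cut this path at its vertices on $C$.

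Consider a piece with $\ell$ arcs, going from $x$ to $x'$. Together with the segment of $C$ from $x'$ to $x$, it forms a cycle. If this cycle is short, the segment has fewer than $q$ arcs. Otherwise the cycle has length at least $|C|$, so the segment of $C$ from $x$ to $x'$ has at most $\ell$ arcs. In both cases $x$ and $x'$ are at distance at most $q\ell$ in the undirected cycle. Summing over the pieces gives $\lfloor|C|/2\rfloor\le qd$.
\end{proof}

\begin{lem}\label{lem:clean}
Let $D$ be a digraph with all out-degrees at most $m$ and without $m$ disjoint long cycles. Then there are $X\subseteq V(D)$ with $|X|\le m^3$ and $F\subseteq A(D-X)$ such that each vertex is the tail of at most $2q^2$ arcs of $F$, and $D-X-F$ has no short cycle.
\end{lem}
\begin{proof}
Let $X$ be the vertex set of a maximal family of disjoint long cycles of length at most $m^2$, and put $H=D-X$. Then $|X|\le m^3$, and every long cycle of $H$ has length greater than $m^2$.

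Suppose that the arcs of $H$ have nonnegative weights such that every short cycle has weight at least $1$, and the arcs leaving any one vertex have total weight at most $2q+1$. Then we can take for $F$ the set of arcs of weight at least $1/(q-1)$, because $(2q+1)(q-1)\le 2q^2$.

So assume that there are no such weights. By linear programming duality, there are numbers $y(v)\ge0$ for the vertices $v$ of $H$ and $\lambda_C\ge0$ for the short cycles $C$ of $H$ such that
\begin{equation}\label{eq:dual}
\sum_{C:\,uv\in A(C)}\lambda_C\le y(u)\quad\text{for all }uv\in A(H),\qquad
\sum_C\lambda_C>(2q+1)\,y(V(H)).
\end{equation}
Here $y(U)=\sum_{v\in U}y(v)$. Let $\lambda(U)$ be the sum of $\lambda_C$ over the short cycles of $H[U]$.

\begin{claim}\label{cl:sparse}
If $H[U]$ has no long cycle, then $\lambda(U)\le q\,y(U)$.
\end{claim}
\begin{proof}
By Fact~\ref{fact:long}, we can order $U$ so that each vertex has at most $q-2$ later out-neighbors. Every cycle of $H[U]$ contains an arc from a vertex to a later one. Sum the first inequality of (\ref{eq:dual}) over these arcs.
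\end{proof}

\begin{claim}\label{cl:step}
If $\beta\ge2q$ and $\lambda(U)>\beta y(U)$, then there are a long cycle $C$ of $H[U]$ and a set $U'\subseteq U\setminus V(C)$ with $\lambda(U')>(\beta-1/m)y(U')$.
\end{claim}
\begin{proof}
We may assume that $U$ is inclusion-minimal with $\lambda(U)>\beta y(U)$. Then, for every nonempty $S\subseteq U$,
\begin{equation}\label{eq:meet}
\lambda(U)-\lambda(U\setminus S)>\beta y(S).
\end{equation}
Choose $v\in U$ with $y(v)$ maximum. We have $y(v)>0$ because $\lambda(U)>0$. Put $S_0=\{v\}$, and obtain $S_{i+1}$ from $S_i$ by adding the vertices of all short cycles of $H[U]$ that meet $S_i$. By (\ref{eq:meet}), $\lambda(S_{i+1})>2q\,y(S_i)$. If $H[S_{i+1}]$ has no long cycle, Claim~\ref{cl:sparse} therefore gives $y(S_{i+1})>2y(S_i)$. Hence there is a least $s\ge1$ such that $H[S_s]$ has a long cycle, and
\[
y(U)\ge y(S_{s-1})\ge2^{s-1}y(v).
\]

In $H[S_s]$, every vertex reaches $v$ and is reached from $v$ by paths of length at most $sq$. By Lemma~\ref{lem:diam}, $H[S_s]$ has a long cycle $C$ with $|C|\le5q^2s$. Since $|C|>m^2$, we get $s\ge m$ and $|C|\le s^2$. By (\ref{eq:dual}) and the bound on the out-degrees, the sum of $\lambda_{C'}$ over the short cycles $C'$ meeting $C$ is at most
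\[
|C|\,m\,y(v)\le s^32^{1-s}y(U)\le y(U)/m .
\]
Thus $U'=U\setminus V(C)$ is as required.
\end{proof}

Starting from $U=V(H)$ and $\beta=2q+1$, we can apply Claim~\ref{cl:step} $m$ times. This gives $m$ disjoint long cycles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Take $X$ and $F$ from Lemma~\ref{lem:clean}. Put $D_0=D-F$ and $X^+=X\cup N_D^+(X)$, so that $|X^+|\le m^4$.

A \emph{model} is a nonempty digraph $G$, with loops allowed and $X^+\subseteq V(G)\subseteq V(D)$, together with disjoint sets $T_v\subseteq V(D)$ for $v\in V(G)$, such that:
\begin{enumerate}[(M1)]
\item $v\in T_v$, and every vertex of $T_v$ reaches $v$ in $D_0[T_v]$;
\item $T_v=\{v\}$ for $v\in X^+$;
\item if $uv\in A(G)$, then $D_0$ has an arc from $u$ to $T_v$;
\item $d^+_G(v)=d^+_{D_0}(v)$ for $v\in V(G)$, where a loop counts once.
\end{enumerate}
The digraph $D_0$ with singleton sets is a model. Choose a model $G$ of minimum order. In this proof a loop counts as a cycle.

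Given a cycle $C$ of $G$, replace each arc $uv$ by an arc from $u$ to $T_v$ followed by a path to $v$ in $D_0[T_v]$. We obtain a cycle of $D_0$ that contains $V(C)$ and lies in $\bigcup_{v\in V(C)}T_v$. If $C$ avoids $X$, then the new cycle avoids $X$ and is long by Lemma~\ref{lem:clean}. This proves (iii). Since no arc of $F$ has its tail in $X$, (M2)--(M4) give (ii).

Let $V'$ be the set of vertices of $G-X^+$ that have no in-neighbor in $X^+$.

\begin{claim}\label{cl:in}
For every $v\in V'$, the digraph $G[N_G^-(v)]$ contains a cycle.
\end{claim}
\begin{proof}
This is clear if $v$ has a loop, so assume that it has none. The set $N_G^-(v)$ is nonempty, since otherwise $G-v$ would be a smaller model.

Let $u\in N_G^-(v)$, and suppose that no vertex $w\ne u$ sends arcs to both $u$ and $v$. Delete $u$, replace each arc $wu$ with $w\neq u$ by $wv$, and replace $T_v$ by $T_u\cup T_v$. No parallel arcs arise and $u,v\notin X^+$, so this is a smaller model, a contradiction. Hence every vertex of $G[N_G^-(v)]$ has an in-neighbor there, and the claim follows.
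\end{proof}

We have $|V(G)\setminus V'|\le m|X^+|\le m^5$. Suppose that $|G|>m^6$, so that $|V'|\ge|G|/2$. Join two vertices of $V'$ by an edge if they have a common in-neighbor. The resulting graph has at most $|G|m^2/2$ edges. By Tur\'an's theorem, it has an independent set of size at least $|G|/(4m^2+2)\ge m$. The in-neighborhoods of these vertices are disjoint and avoid $X$. By Claim~\ref{cl:in} and (iii), $D$ has $m$ disjoint long cycles, a contradiction.

Hence $|G|\le m^6$. After the loops are deleted, every out-degree of $G$ is at least $m-m^{0.9}-2q^2-1\ge m-2m^{0.9}$. This proves (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:spread}}\label{sec:spread}

A \emph{weighting} of a digraph is a nonnegative function $z$ on its vertices. For a set or a subdigraph $S$, we write $z(S)$ for the total weight of its vertices. We first find cycles of length at least $\ell$ and small weight (Lemmas~\ref{lem:light} and \ref{lem:gain}), and then delete such cycles one at a time.

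The first lemma and its proof come from Ai and Yi's proof of their fractional packing bound \cite[Theorem~3.1]{AY}. We have only added the parameter $t$.

\begin{lem}\label{lem:link}
Let $r>t\ge0$ be integers, let $\rho=r-t$, and let $H$ be a digraph with $\delta^+(H)\ge r$. Then one of the following holds.
\begin{enumerate}[{\upshape(a)}]
\item There is a set $Q$ of $\rho$ vertices such that, for every vertex $x$, there are disjoint paths $R_{xp}$ $(p\in Q)$, where $R_{xp}$ starts in $N^+(x)$ and ends at $p$.
\item There are $j\ge2$ disjoint nonempty sets $Y_1,\dots,Y_j\subseteq V(H)$ such that the numbers $r_i=\delta^+(H[Y_i])$ satisfy $r_i>t$ and $\sum_i(r_i-t)>\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $b(Y)=|Y\cup N^+(Y)|-|Y|$ is submodular. Choose an inclusion-minimal set $Q$ such that
\begin{equation}\label{eq:full}
b(Y)+|Y\cap Q|\ge\rho\quad\text{for every nonempty }Y\subseteq V(H).
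\end{equation}
Such a set exists because $V(H)$ has this property. Taking $Y=V(H)$ shows that $|Q|\ge\rho$.

Suppose that $|Q|=\rho$ and that (a) fails for $x$. By Menger's theorem, a set $S$ with $|S|<\rho$ separates $N^+(x)$ from $Q$. The set of vertices reachable from $N^+(x)\setminus S$ in $H-S$ is nonempty and violates (\ref{eq:full}). Hence (a) holds if $|Q|=\rho$.

Now let $|Q|>\rho$. Call a nonempty set \emph{tight} if it gives equality in (\ref{eq:full}). By minimality, each vertex of $Q$ lies in a tight set. By submodularity, the union of two intersecting tight sets is tight. Hence the maximal tight sets $Y_1,\dots,Y_j$ that meet $Q$ are disjoint and cover $Q$. Each contains at most $\rho$ vertices of $Q$, so $j\ge2$. Finally, $r_i\ge r-b(Y_i)=t+|Y_i\cap Q|$, which gives (b).
\end{proof}

\begin{lem}\label{lem:walk}
Suppose that $H$, $\rho$ and $Q$ satisfy Lemma~\ref{lem:link}(a), and let $z$ be a weighting with $z(H)\le\rho$. Let $\ell\ge3$ be an integer and let $0<\alpha\le1$, with $3\ell^2<\alpha\rho$. Call $p\in Q$ \emph{open} if it has at least $\alpha\rho$ out-neighbors of weight at most $1-\alpha$, and let $f$ be the proportion of open vertices in $Q$. Then $H$ has a cycle $C$ with $|C|\ge\ell$ and
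\[
z(C)\le\frac{\ell-f\alpha}{1-3\ell^2/(\alpha\rho)} .
\]
\end{lem}
\begin{proof}
Choose $p,p'\in Q$ independently and uniformly. Independently of $p'$, take a random walk $p=u_0,u_1,\dots,u_{\ell-2}=x$ in which each step goes to a uniformly random out-neighbor. There is one exception: if $p$ is open, then $u_1$ is uniform among its out-neighbors of weight at most $1-\alpha$. Put
\[
Z=z(u_1)+\dots+z(u_{\ell-2})+z(R_{xp'})+z(R_{p'p}).
\]
All out-degrees are at least $\rho$, so $\mathbb Ez(u_i)\le1$ for $i\ge1$, and $\mathbb Ez(u_1)\le1-f\alpha$. The paths $R_{vw}$ with a fixed first index are disjoint. Since $p'$ is independent of $x$ and $p$ is independent of $p'$, each of the last two terms of $Z$ has expectation at most $1$. Thus $\mathbb EZ\le\ell-f\alpha$.

There are two bad events. The first is that some $u_i$ with $i\ge1$ repeats an earlier vertex of the walk or is among the last $\ell$ vertices of $R_{p'p}$. Given $p$ and $p'$, this has probability at most $2\ell^2/(\alpha\rho)$. The second is that $R_{xp'}$ contains one of $u_0,\dots,u_{\ell-2}$. Given the walk, this has probability at most $\ell/\rho$. Since $Z\ge0$, there is an outcome in which neither event occurs and $Z$ is at most the stated bound.

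In this outcome, $P=u_1\dots u_{\ell-2}R_{xp'}$ is a path that avoids $p$. If $P$ is disjoint from $R_{p'p}$, then $P$ followed by $R_{p'p}$ closes to a cycle containing $u_0,\dots,u_{\ell-2}$ and $p'$. Otherwise let $y$ be the first vertex of $P$ on $R_{p'p}$. Follow $P$ to $y$, then $R_{p'p}$ to $p$, and return to $u_1$. If $y$ is one of the $u_i$, this cycle contains the last $\ell$ vertices of $R_{p'p}$. If not, it contains $u_0,\dots,u_{\ell-2}$ and $y$. In every case we have a cycle of length at least $\ell$ and weight at most $Z$.
\end{proof}

\begin{lem}\label{lem:light}
Let $\ell$ and $r$ be integers with $3\le\ell\le q$ and $r\ge\theta^{-24}$. Let $H$ be a digraph with $|H|\le m^6$ and $\delta^+(H)\ge r$. For every weighting $z$, there is a cycle $C$ with $|C|\ge\ell$ and $z(C)\le(1+\eta)\ell\,z(H)/r$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:long}, we may assume that $z(H)>0$. Put $t=\lfloor\eta r/4\rfloor$ and scale $z$ so that $z(H)=r-t$. Choose an inclusion-minimal nonempty set $Y$ such that $\rho=\delta^+(H[Y])-t$ is positive and $z(Y)\le\rho$. Such a set exists because $V(H)$ has these properties.

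Apply Lemma~\ref{lem:link} to $H[Y]$ with parameters $\rho+t$ and $t$. In case (b), some $Y_i$ satisfies $z(Y_i)\le r_i-t$, contrary to the minimality of $Y$. So (a) holds.

If $\rho\ge\theta^{-12}$, Lemma~\ref{lem:walk} with $\alpha=1$ gives a cycle of length at least $\ell$ and weight at most $\ell/(1-3\theta^{10})$. If $\rho<\theta^{-12}$, color $Y$ randomly with $\rho$ colors. A vertex of $Y$ has in expectation at least $(t+1)/\rho\ge\theta^{-3}/4$ out-neighbors of each color. By Chernoff's bound, there is a coloring in which it always has at least $\ell$. Some color class has weight at most $1$, and it contains a cycle of length at least $\ell$ by Fact~\ref{fact:long}. Since $z(H)/r\ge1-\eta/4$, the lemma follows in both cases.
\end{proof}

For complete digraphs, Lemma~\ref{lem:light} is essentially sharp. The next lemma improves it for spread digraphs, and this improvement will absorb all our error terms.

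\begin{lem}\label{lem:gain}
In Lemma~\ref{lem:light}, suppose moreover that $r\ge\theta^{-30}$ and that $H$ is $(\eps r/8)$-spread. Then there is a cycle $C$ with $|C|\ge\ell$ and $z(C)\le(\ell-\theta^5)z(H)/r$.
\end{lem}
\begin{proof}
Again we may assume that $z(H)>0$. Put
\[
\alpha=\eps/1000,\qquad \tau=\alpha^2/(4\ell),\qquad t=\lfloor\tau r\rfloor,\qquad \rho=r-t .
\]
Then $\tau\ge\theta^5/(4\cdot10^6)$ and $\alpha^2/8\ge\theta^5$. Apply Lemma~\ref{lem:link}.

In case (b), we have $\sum_ir_i\ge r+t+1>(1+\tau)r$ and $r_i>\tau r\ge\theta^{-24}$. Some $i$ satisfies $z(Y_i)/r_i\le z(H)/((1+\tau)r)$. Lemma~\ref{lem:light}, applied to $H[Y_i]$, gives the required cycle, because
\[
\frac{(1+\eta)\ell}{1+\tau}\le\Bigl(1-\frac\tau2\Bigr)\ell=\ell-\frac{\alpha^2}8 .
\]

Assume that (a) holds, and scale $z$ so that $z(H)=\rho$. It suffices to find a cycle of length at least $\ell$ and weight at most $\ell-\alpha^2/2$. Indeed, $z(H)/r\ge1-\tau$, and
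\[
\ell-\alpha^2/2=(1-2\tau)\ell\le(1-\tau)^2\ell=(1-\tau)(\ell-\alpha^2/4).
\]
If at least $\alpha\rho$ vertices of $Q$ are open, then Lemma~\ref{lem:walk} gives such a cycle, since $\ell^3/(\alpha\rho)=O(\theta^{25})$. So suppose that fewer than $\alpha\rho$ are open.

\begin{claim}\label{cl:arc}
There is an arc $uy$ such that $z(u)\le5/4$, $z(y)\le1/2$, and $u$ has at least $0.95\rho$ in-neighbors in $Q$.
\end{claim}
\begin{proof}
Let $W=\{v:z(v)>1-\alpha\}$, so that $|W|\le(1+2\alpha)\rho$. A vertex of $Q$ that is not open has fewer than $\alpha\rho$ out-neighbors outside $W$. It therefore has more than $(1-\alpha)\rho$ out-neighbors in $W$, and sends arcs to all but at most $3\alpha\rho$ vertices of $W$. Hence at most $5\alpha\rho^2$ pairs in $Q\times W$ are not arcs. Consequently at most $100\alpha\rho$ vertices of $W$ have fewer than $0.95\rho$ in-neighbors in $Q$.

Fix $p_0\in Q$ that is not open, and put $W_0=N^+(p_0)\cap W$. Then $(1-\alpha)|W_0|\ge(1-2\alpha)\rho$, so
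\[
z(V(H)\setminus W_0)+\sum_{v\in W_0}\bigl(z(v)-(1-\alpha)\bigr)\le2\alpha\rho .
\]
In particular, at most $8\alpha\rho$ vertices of $W_0$ have weight greater than $5/4$. Altogether, at most $109\alpha\rho<\eps r/8$ out-neighbors of $p_0$ fail the two conditions required of $u$.

Since $H$ is $(\eps r/8)$-spread, some out-neighbor $u$ of $p_0$ satisfies both conditions and has at least $\eps r/8$ out-neighbors outside $N^+(p_0)$. Their total weight is at most $2\alpha\rho\le\eps r/500$, so one of them has weight at most $1/2$.
\end{proof}

Extend the arc $uy$ to a path $P$ with $\ell-1$ vertices, each time appending a lightest out-neighbor that is not yet on the path. Each appended vertex has weight at most $\rho/(\rho-\ell)$. Let $x$ be the last vertex of $P$. Among the disjoint paths $R_{xp}$ with $pu\in A(H)$, at least $0.95\rho-\ell\ge0.9\rho$ avoid $P$. One of these has weight at most $10/9$. Together with $P$, it forms a cycle of length at least $\ell$ and weight at most
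\[
\frac54+\frac12+(\ell-3)\frac{\rho}{\rho-\ell}+\frac{10}9\le\ell-\frac1{10}. \qedhere
\]
\end{proof}

We now delete cycles successively. Choosing each cycle inside a random sample, while a potential function controls all out-neighborhoods, is the method of \cite{BWW} and \cite{AY}. The usual exponential potential is enough here.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Put $\kappa=m^{-0.7}$. For $S\subseteq V(G)$ and every $u\in V(G)$, including the vertices of $S$, define
\[
h_u(S)=m-|N^+(u)\setminus S|,\qquad
\Phi(S)=\frac1\kappa\log\sum_{u\in V(G)}e^{\kappa h_u(S)} .
\]
Then $\Phi(S)\ge\max_uh_u(S)$. Since $\kappa^{-1}\log|G|\le m^{0.71}$, we also have $\Phi(\emptyset)\le2m^{0.9}+m^{0.71}\le\eta m$.

\begin{claim}\label{cl:delete}
Let $3\le\ell\le q$ and $\Phi(S)\le(1-\eta)m$. Then $G-S$ has a cycle $C$ with $|C|\ge\ell$ and
\[
\Phi(S\cup V(C))-\Phi(S)\le(1+6\eta)\ell .
\]
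If $\Phi(S)\le\eps m/2$, then the right-hand side can be replaced by $\ell-\theta^5/2$.
\end{claim}
\begin{proof}
Let $r=\min_u|N^+(u)\setminus S|$, so that $r\ge m-\Phi(S)\ge\eta m$. The numbers $\pi_u=e^{\kappa(h_u(S)-\Phi(S))}$ form a probability distribution, whose entropy is at most $\log|G|$. Hence
\[
\sum_u\pi_uh_u(S)=\Phi(S)+\frac1\kappa\sum_u\pi_u\log\pi_u\ge m-r-m^{0.71}.
\]
As $\eta r\ge m^{0.82}$, it follows that
\begin{equation}\label{eq:avg}
\sum_u\pi_u|N^+(u)\setminus S|\le(1+\eta)r .
\end{equation}
Give each vertex $v\notin S$ the weight $z(v)=\sum_{u\in N^-(v)}\pi_u$.

For each $u$, let $B_u=\{v\in N^+(u):|N^+(v)\setminus N^+(u)|\ge\eps m\}$. Consider all sets of the forms
\[
N^+(u)\setminus S,\qquad B_u\setminus S,\qquad N^+(v)\setminus(N^+(u)\cup S)
\]
that have at least $\eta m$ elements. There are at most $m^{13}$ of them. Select each vertex of $G-S$ independently with probability $\sigma=m^{-0.4}$. Since $\eta^3\sigma m=m^{0.33}$, Chernoff's bound shows that the selected set $U$ can be chosen so that
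\[
(1-\eta)\sigma|B|\le|B\cap U|\le(1+\eta)\sigma|B|
\]
for each of these sets $B$.

Put $H=G[U]$ and $r'=\lceil(1-\eta)\sigma r\rceil$. Then $\delta^+(H)\ge r'$ and $\theta^{-30}\le r'\le\sigma m$. By (\ref{eq:avg}),
\begin{equation}\label{eq:ratio}
\frac{z(H)}{r'}=\frac1{r'}\sum_u\pi_u|N^+(u)\cap U|\le\frac{(1+\eta)^2}{1-\eta}.
\end{equation}

Let $C$ be any cycle of $H$, and put $c_u=|N^+(u)\cap V(C)|$. We have $\kappa c_u\le2\kappa\sigma m\le\eta$, so $e^{\kappa c_u}\le1+(1+\eta)\kappa c_u$. Moreover, $\sum_u\pi_uc_u=z(C)$. Therefore
\begin{equation}\label{eq:inc}
\Phi(S\cup V(C))-\Phi(S)=\frac1\kappa\log\sum_u\pi_ue^{\kappa c_u}\le(1+\eta)z(C).
\end{equation}
The first assertion now follows from Lemma~\ref{lem:light}, (\ref{eq:ratio}) and (\ref{eq:inc}).

Suppose that $\Phi(S)\le\eps m/2$. Then $S$ contains at most $\eps m/2$ vertices of each out-neighborhood. Since $G$ is $\eps m$-spread, the set $B_u\setminus S$ and the sets $N^+(v)\setminus(N^+(u)\cup S)$ with $v\in B_u$ all have at least $\eps m/2$ elements. By the choice of $U$, the digraph $H$ is $(\eps r'/8)$-spread. Using Lemma~\ref{lem:gain} in place of Lemma~\ref{lem:light}, we get an increase of at most $(1+6\eta)(\ell-\theta^5)\le\ell-\theta^5/2$.
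\end{proof}

Put $j=\lfloor\theta^3m/4\rfloor$, and note that $j\le k$. We choose $C_1,\dots,C_k$ in turn by Claim~\ref{cl:delete}. At step $i$ we take $\ell=m_i$, and $S$ is the set of vertices of the earlier cycles. During the first $j$ steps,
\[
\Phi(S)\le\eta m+jq\le\eps m/2,
\]
so the stronger conclusion of the claim is available and we use it. At every later step,
\[
\Phi(S)\le\eta m+(1+6\eta)m-j\theta^5/2\le m+7\theta^9m-\theta^8m/9\le(1-\eta)m,
\]
so the claim still applies. Hence all $k$ cycles can be chosen.
\end{proof}

\section{Related problems}\label{sec:related}

We know of no sequence $m_1,\dots,m_k$ for which the conclusion of Theorem~\ref{thm:main} fails. A positive answer to the following question would include Conjecture~\ref{Con:BT}. The case $k=1$ is Fact~\ref{fact:long}.

\begin{pro}
Let $m_1,\dots,m_k\ge2$ be arbitrary integers. Does every digraph $D$ with $\delta^+(D)\ge m_1+\dots+m_k-1$ contain disjoint cycles $C_1,\dots,C_k$ with $|C_i|\ge m_i$ for every $i$?
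\end{pro}

For cycles of length at least $3$ and large $k$, Corollary~\ref{cor:q} shows that $3k-1$ is the exact threshold when only out-degrees are controlled. If in-degrees are controlled too, a smaller bound may suffice.

\begin{Pro}[Chiba, Yamashita \cite{CY}]\label{Pro:CY}
Suppose that $|D|\ge3k$ and that $d_D^+(u)+d_D^-(v)\ge4k-1$ whenever $u\ne v$ and $uv\notin A(D)$. Must $D$ contain $k$ disjoint cycles of length at least $3$?
\end{Pro}

Corollary~\ref{cor:q} gives some information about the special case in which all in-degrees and out-degrees are at least $2k$ and $k$ is large. Suppose that $D-S$ is not strongly connected for some set $S$ with $|S|<k/2$. A terminal strong component of $D-S$ has minimum out-degree at least $2k-|S|\ge3\lceil k/2\rceil-1$. An initial strong component satisfies the same bound on its in-degrees. Each of the two components therefore contains $\lceil k/2\rceil$ disjoint cycles of length at least $3$. So a counterexample in this special case must be strongly $\lceil k/2\rceil$-connected.

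Our method does not reach the highly connected case, because the contractions in Section~\ref{sec:reduce} preserve out-degrees but not in-degrees. A version of Theorem~\ref{thm:reduce} that retains both would be a natural next step towards Problem~\ref{Pro:CY}.

\end{document}
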